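\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HM}{\mathcal{K}}
\newcommand{\hq}{/\!\!/}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Free actions of finite groups on spheres\\in homotopy type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

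\begin{document}
\maketitle

\begin{abstract}
Mimram and Oleon constructed, in homotopy type theory, a coherent action of the quaternion group $Q$ on the 3-sphere whose quotient is the hypercubical manifold. We construct and classify the free coherent actions of every finite group $G$ on every sphere $S^n$ with $n\geq2$. Once oriented, they correspond bijectively, through the Euler class, to the cohomology classes of degree $n+1$ and order $|G|$. This is a synthetic form of Swan's theorem, proved without choice, excluded middle or Whitehead's principle. We also determine which quotients are finite complexes. In particular, $Q$ has exactly two free actions on $S^{4m-1}$, and the $m$-th hypercubical manifold is the only finite quotient. Finally, we show that freeness is exactly what uniqueness requires: a linear action on $S^n$, with $n\geq3$, is determined in every $\infty$-topos by its restrictions to the skeleta of $\B G$ if and only if it is free.
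\end{abstract}

\section{Introduction}
The space form problem, which goes back to Hopf, asks which finite groups act freely on a sphere, and in how many ways. Up to homotopy, it was solved by Swan~\cite{swan}: the groups are those with periodic cohomology, and the actions are classified by a single cohomology class. Some of these actions are not linear, and some have a quotient which is not equivalent to any finite complex; see~\cite{hambleton} for a survey.

\paragraph{Coherent actions on spheres.}
In homotopy type theory~\cite{hott}, an action of a group $G$ on $S^n$ is a family of spheres over the delooping $\B G$ or, equivalently, a fiber sequence
\[
S^n\longrightarrow A\longrightarrow \B G .
\]
The recursion principle of $\B G$ does not produce such families, and examples have been built one at a time. Buchholtz and Rijke constructed the real projective spaces~\cite{br}, and Mimram and Oleon the lens spaces~\cite{lens}. Our starting point is the main theorem of~\cite{mo}, which gives a fiber sequence $S^3\to\HM\to\B Q$, where $\HM$ is the hypercubical manifold. By taking joins, that paper also obtains sequences $S^{4m-1}\to\HM^m\to\B Q$. It leaves for future work the cellularity of $\HM^m$ and the treatment of other groups, such as the fundamental group of the Poincar\'e sphere. Since then, Yang has delooped $S^3$~\cite{yang}; see also~\cite{hart}. Such a delooping yields an action of $G$ once a map from $\B G$ to it is given, but it does not classify actions.

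\paragraph{Classifying free actions in homotopy type theory.}
We call an action of a finite group \emph{free} when its homotopy quotient is finite-dimensional (Definition~\ref{def:dim}). An action on $S^n$ has an orientation character $w:G\to\{\pm1\}$ and, once oriented, an Euler class in $H^{n+1}(G;\Z^w)$. We prove the following within the theory, for all finite groups $G$ and all $n\geq2$.
\begin{enumerate}[(A)]
\item An action on $S^n$ is free if and only if its Euler class has order $|G|$. Every class of order $|G|$ is the Euler class of exactly one oriented action, up to equivalence (Theorem~\ref{thm:main}).
\item For $n\geq3$, the quotient is a finite complex if and only if a certain projective module is stably free, and it then has a cell structure of dimension~$n$ (Theorem~\ref{thm:finite}).
\end{enumerate}
For the quaternion group, this turns the theorem of~\cite{mo} into a characterization: $\HM^m$ is a finite complex, and it is the only finite complex over $\B Q$ with fiber $S^{4m-1}$ (Theorem~\ref{thm:Q}).

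For topological spaces, (A) and (B) are due to Swan and Wall~\cite{swan,wall}, and we borrow their algebra. What is new is that they hold in type theory, and hence in every $\infty$-topos. Our Euler class extends to local coefficients the one of~\cite{bcfr}; see also~\cite{bcm}. Dimension arguments and telescopes similar to ours are used, for another purpose, in~\cite{yang,hart}.

\paragraph{The role of freeness.}
One would like to remove the hypothesis of freeness, possibly by using more invariants than the Euler class. We show that invariants which are detected on the skeleta of $\B G$ cannot achieve this, for any non-free linear action.
\begin{enumerate}[(A),resume]
\item A linear action on $S^n$, with $n\geq3$, is determined in every $\infty$-topos by its restrictions to the skeleta of $\B G$ if and only if it is free (Theorem~\ref{thm:rigid}).
\end{enumerate}
This is a statement about models of the theory. Its proof is classical and relies on $v_1$-periodic homotopy.

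\paragraph{Plan of the paper.}
Section~\ref{sec:top} reviews the classical situation and Section~\ref{sec:hott} the tools that we need from type theory. We prove (A) in Section~\ref{sec:free}, (B) in Section~\ref{sec:finite} and (C) in Section~\ref{sec:nonfree}. Section~\ref{sec:conclusion} lists what remains open.

\section{Topological description of free actions}
\label{sec:top}
This section is classical and serves only as motivation. Suppose that a finite group $G$ acts freely and cellularly on a finite-dimensional CW-complex $Y\simeq S^n$, with $n\geq2$, and acts on $H_n(Y)$ through the character~$w$. The first Postnikov invariant of $Y/G$ is a class in $H^{n+1}(G;\Z^w)$, which is also the Euler class of the fibration $Y/G\to\B G$. Swan's theorem says that the classes arising in this way are those of order $|G|$, and that they determine the equivariant homotopy type of~$Y$.

The usual proof of existence realizes a periodic projective resolution by a CW-complex. This complex may need infinitely many cells, so that infinitely many attaching maps must be chosen. Its universal cover is then recognized as a sphere by Whitehead's theorem. Neither step is available in type theory. We will instead obtain the action as the telescope of a single self-map of a finite complex, as is familiar for finitely dominated spaces. Non-equivariantly, this map will factor through a retraction onto $S^n$, which identifies the telescope directly.

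\section{Homotopy type theory}
\label{sec:hott}
Sections~\ref{sec:hott} to~\ref{sec:finite} take place in the type theory of~\cite{hott}, with univalence, pushouts and truncations, and no further axiom. Existence always means mere existence. When proving a proposition, we may therefore make finitely many choices.

\subsection{Elementary constructions}
A map is \emph{$n$-connected} when its fibers are. We write $H_m(X)$ for the integral homology of a type. It has the usual natural exact sequences~\cite{graham}, and satisfies the Hurewicz theorem: $\pi_m(X)\cong H_m(X)$ naturally for pointed $(m-1)$-connected types with $m\geq2$~\cite{cs}.

We write $K(N,m)$ for Eilenberg--MacLane spaces~\cite{lf}, and $0$ for their base points. For a pointed $n$-connected type $Z$, with $n\geq1$, the functor $\pi_{n+1}$ gives an equivalence~\cite{bdr}
\begin{equation}
\label{eq:em}
(Z\to_* K(N,n+1))\simeq\Hom(\pi_{n+1}Z,N).
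\end{equation}

\subsection{Groups and actions}
We fix a finite group $G$, with delooping $(\B G,\star)$. A \emph{$G$-type} is a family $X:\B G\to\U$. Its underlying type is $X_\star$ and its \emph{quotient} is $X\hq G=\Sigma(t:\B G).X_t$. A \emph{$G$-map} is a fiberwise map. Connectivity, colimits and homology of $G$-types are also understood fiberwise. An \emph{action on $S^n$} is a $G$-type whose underlying type is merely equivalent to $S^n$. The regular $G$-set is $\G_t=(\star=t)$. Its quotient is contractible, and $G$-maps $\G\times Z\to X$ correspond to maps $Z\to X_\star$.

We write $\Lambda=\Z G$, and identify $\Lambda$-modules with families of abelian groups over $\B G$. A \emph{lattice} is a module which is free of finite rank over~$\Z$. By the Smith normal form, kernels and images of maps between lattices are lattices, and kernels are direct summands as abelian groups. All free modules will have finite rank. A module is \emph{stably free} when its sum with some free module is free.

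The cohomology of a module $N$ is
\[
H^m(G;N)=\|\Pi(t:\B G).K(N_t,m)\|_0 .
\]
A short exact sequence of modules gives fiber sequences of Eilenberg--MacLane spaces, and thus a natural long exact sequence. The group $H^0(G;N)$ is the group $N^G$ of invariants.

\begin{lemma}
\label{lem:coind}
For an abelian group $A$ and $m>0$, we have $H^m(G;A^{\G})=0$. In particular, free modules have no cohomology in positive degrees.
\end{lemma}
\begin{proof}
Since $\G_t$ is finite, $K(A^{\G_t},m)\simeq K(A,m)^{\G_t}$. The sections of this family are the maps $\G\hq G\to K(A,m)$, which form the connected type $K(A,m)$.
\end{proof}

\noindent
Every module embeds naturally into one of the form $A^{\G}$. By dimension shifting, our cohomology groups are therefore those of the usual bar complex.

\subsection{Dimension and complexes}
The following is an internal version of homotopy dimension~\cite[Section~7.2.1]{htt}.

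\begin{definition}
\label{def:dim}
We write $\dim A\leq d$ when every family of $(d-1)$-connected types over $A$ has a section. A $G$-type $X$ is \emph{free} when $\dim X\hq G\leq d$ for some~$d$.
\end{definition}

The condition $\dim A\leq d$ passes to retracts. It holds for a finite complex with cells of dimension at most~$d$. Indeed, extending a section over an $m$-cell amounts to contracting a map from $S^{m-1}$ to a $(d-1)$-connected type, and there are finitely many cells.

A \emph{$G$-complex of dimension $d$} is a $G$-type $X=X^d$ built from $X^{-1}=\emptyset$ by taking for $X^m$ a pushout of
\[
X^{m-1}\longleftarrow I_m\times\G\times S^{m-1}\longrightarrow I_m\times\G
\]
with $I_m$ finite, possibly empty. By the flattening lemma, this is the same as saying that $X\hq G$ is a finite complex with $I_m$ as its set of $m$-cells. Both $X\hq G$ and $X_\star$ then have dimension at most~$d$.

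The modules $C_m=\tilde H_m(X^m/X^{m-1})$ are free on $I_m$, and form the cellular chain complex, which computes $H_*(X)$. The inclusion $X^m\to X$ is $(m-1)$-connected. Lifting along these inclusions one cell at a time, we can make any $G$-map between $G$-complexes cellular, so that it induces a chain map. See~\cite{lp} for a systematic account of such arguments.

\section{Free actions in homotopy type theory}
\label{sec:free}
Throughout this section, $n\geq2$.

\subsection{The Euler class}

\begin{lemma}
\label{lem:k}
For every $(n-1)$-connected type $X$, one can construct a point $k_X:K(H_nX,n+1)$, an $n$-connected map $\eta_X:X\to(0=k_X)$ and, for every abelian group $N$ and $c:K(N,n+1)$, an equivalence
\begin{equation}
\label{eq:k}
(X\to(0=c))\ \simeq\ \Sigma(\phi:\Hom(H_nX,N)).(\phi_*k_X=c).
\end{equation}
For a map $f:X\to X'$ of such types, the homomorphism associated to $\eta_{X'}\circ f$ is $H_nf$.
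\end{lemma}
\begin{proof}
Point the suspension $\Sigma X$ at its north pole. It is $n$-connected, and $\pi_{n+1}\Sigma X\cong H_nX$ naturally. Let $\kappa_X:\Sigma X\to_*K(H_nX,n+1)$ correspond to this isomorphism under~\eqref{eq:em}. Let $k_X$ be the image of the south pole, and $\eta_X(x)$ the image of the meridian of~$x$. The meridian map is $(2n-2)$-connected by the Freudenthal theorem~\cite[Theorem~8.6.4]{hott}, and $\kappa_X$ is an $(n+1)$-truncation map. Hence $\eta_X$ is $n$-connected.

The type $X\to(0=c)$ is the fiber over $c$ of the map
\[
(\Sigma X\to_*K(N,n+1))\to K(N,n+1)
\]
which evaluates at the south pole. Under~\eqref{eq:em}, this map becomes $\phi\mapsto\phi_*k_X$, which gives~\eqref{eq:k}. Finally, $\eta_{X'}\circ f$ corresponds to $\kappa_{X'}\circ\Sigma f$.
\end{proof}

Applying this fiberwise to an $(n-1)$-connected $G$-type $X$, we obtain a class in $H^{n+1}(G;H_nX)$, still written $k_X$.

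\begin{proposition}
\label{prop:maps}
Let $X$ and $X'$ be $(n-1)$-connected $G$-types.
\begin{enumerate}[(a)]
\item Every $G$-map $f:X\to X'$ satisfies $(H_nf)_*k_X=k_{X'}$.
\end{enumerate}
Suppose moreover that $\dim X\hq G\leq n$.
\begin{enumerate}[(a),resume]
\item Every class in $H^{n+1}(G;N)$ is $\phi_*k_X$ for some module map $\phi:H_nX\to N$.
\item Every module map $\phi:H_nX\to H_nX'$ with $\phi_*k_X=k_{X'}$ is induced by a $G$-map.
\item If $H^n(G;H_nX')=0$, two $G$-maps inducing the same $\phi$ are merely equal.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:k}. For (b), represent the class by a section~$c$. The types $0=c_t$ are $(n-1)$-connected, so that there is a $G$-map $X\to(0=c)$, to which we apply~\eqref{eq:k}.

Now consider the map, given by composition with $\eta_{X'}$,
\[
\Pi(t:\B G).(X_t\to X'_t)\longrightarrow\Pi(t:\B G).(X_t\to(0=k_{X'_t})).
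\]
Each of its fibers is the type of sections of an $n$-connected family over $X\hq G$. Such a type is inhabited. It is also connected, because paths between two sections are sections of an $(n-1)$-connected family. By~\eqref{eq:k}, the type of $G$-maps inducing $\phi$ thus has a $0$-connected map to the type of paths from $\phi_*k_X$ to $k_{X'}$ in $\Pi t.K(H_nX'_t,n+1)$. This proves (c). When this path type is inhabited, it is merely equivalent to $\Pi t.K(H_nX'_t,n)$, which proves~(d).
\end{proof}

\noindent
The case of the trivial group is the only form of Whitehead's theorem that we need.

\begin{corollary}
\label{cor:wh}
If $X$ and $X'$ are $(n-1)$-connected types of dimension at most~$n$, then $H_n:\|X\to X'\|_0\to\Hom(H_nX,H_nX')$ is bijective. In particular, a map inducing an isomorphism on $H_n$ is an equivalence.
\end{corollary}

If $Y$ is an action on $S^n$, then $G$ acts on the infinite cyclic group $H_nY$ through a character~$w$. An \emph{orientation} of $Y$ is one of the two isomorphisms $H_nY\cong\Z^w$. The \emph{Euler class} of an oriented action is the image $e(Y)\in H^{n+1}(G;\Z^w)$ of~$k_Y$.

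\subsection{Finite models}
An \emph{$n$-model} is an $(n-1)$-connected $G$-complex of dimension~$n$.

\begin{lemma}
\label{lem:model}
There exists an $n$-model. For any $n$-model $X$, the module $J=H_nX$ is a lattice, we have
\[
H^{n+1}(G;J)\cong\Z/|G|\qquad\text{and}\qquad H^n(G;J)=0,
\]
and $k_X$ has order $|G|$.
\end{lemma}
\begin{proof}
The module $J$ is a lattice, being the kernel of $C_n\to C_{n-1}$. Consider the complex with one vertex, one edge for each element of $G$, and one 2-cell for each entry of the multiplication table. Its groupoid truncation is $\B G$~\cite{lf}, so that the fibers of its map to $\B G$ form a 2-model. Given an $m$-model, represent finitely many generators of $H_m$ by spheres, and attach $(m+1)$-cells along them. By the Hurewicz theorem, the result is an $(m+1)$-model.

The cellular chain complex of $X$ breaks into exact sequences
\begin{equation}
\label{eq:J}
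0\to J_m\to C_m\to J_{m-1}\to0\qquad(0\leq m\leq n)
\end{equation}
with $J_{-1}=\Z$ and $J_n=J$. By Lemma~\ref{lem:coind},
\[
H^{n+1}(G;J)\cong\operatorname{coker}(C_0^G\to\Z),\qquad
H^{n}(G;J)\cong\operatorname{coker}(C_1^G\to J_0^G).
\]
Write $\nu=\sum_{g\in G}g$, so that $C_m^G=\nu C_m$. The first cokernel is thus $\Z/|G|$, and the second is $J_0^G/\nu J_0$. An element of $J_0^G$ is of the form $\nu x$ with $x\in C_0$. Its augmentation is $|G|$ times that of $x$, so that $x\in J_0$, and the second cokernel vanishes.

Finally, by Proposition~\ref{prop:maps}(b), a generator of $H^{n+1}(G;J)$ is the image of $k_X$ under a homomorphism.
\end{proof}

\noindent
Attaching an $n$-cell to an $n$-model along a constant map gives another $n$-model, and replaces $(J,k_X)$ by $(J\oplus\Lambda,(k_X,0))$. We call this \emph{adding a trivial cell}.

\subsection{Dimension of the quotient}
The next argument adapts a step in Serre's theorem on the cohomological dimension of subgroups of finite index; see~\cite[Chapter~VIII]{brown}.

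\begin{lemma}
\label{lem:serre}
If $Y$ is a free action on $S^n$, then $\dim Y\hq G\leq n$.
\end{lemma}
\begin{proof}
Write $A=Y\hq G$ and $\pi:A\to\B G$ for the projection. We suppose that $\dim A\leq d$ with $d>n$, and show that $\dim A\leq d-1$.

Let $M$ be a family of abelian groups over $A$. We claim that every section $c$ of $K(M,d)$ is merely equal to~$0$. The sum map $M_a^{\G_{\pi a}}\to M_a$ is surjective, so that it induces a pointed $(d-1)$-connected map
\[
K(M_a,d)^{\G_{\pi a}}\to K(M_a,d).
\]
We can thus lift $c$ along it. The lift is a section of $K(M,d)$ over the type $\Sigma(a:A).\G_{\pi a}\simeq Y_\star$. It is merely equal to $0$, because the path types of $K(M_a,d)$ are $(d-2)$-connected and $\dim Y_\star\leq n\leq d-1$. The claim follows.

Now let $F$ be a family of $(d-2)$-connected types over~$A$. Since $d-1\geq2$, Lemma~\ref{lem:k} gives $(d-1)$-connected maps $F_a\to(0=k_{F_a})$. Their targets have a section by the claim, and it lifts to $F$ because $\dim A\leq d$.
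\end{proof}

\subsection{Definition of the action}
Fix a character $w$ and a class $e\in H^{n+1}(G;\Z^w)$ of order $|G|$. A \emph{presentation} of $e$ is an $n$-model $X$ together with a surjective module map $\rho:J\to\Z^w$, where $J=H_nX$, such that $\rho_*k_X=e$. Presentations exist: Proposition~\ref{prop:maps}(b) provides $\rho$, which we make surjective by adding a trivial cell and sending its generator to~$1$.

The following lemma is an explicit instance of Tate duality.

\begin{lemma}
\label{lem:split}
For any presentation, there is a module map $\sigma:\Z^w\to J$ with $\rho\sigma=\id$ and $\sigma_*e=k_X$.
\end{lemma}
\begin{proof}
Let $J^w=\{x\in J\mid gx=w(g)x\text{ for all }g\}$ and $\nu_w=\sum_gw(g)g$. For $x\in J$, we have $\nu_wx\in J^w$ and $\rho(\nu_wx)=|G|\rho(x)$. Hence $\rho(J^w)=d\Z$ for a positive divisor $d$ of $|G|$. Since $J^w$ is a direct summand of the abelian group $J$, the map $\rho/d:J^w\to\Z$ extends to an additive map $\lambda:J\to\Z$. We then have
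\[
(|G|/d)\,\rho(x)=\lambda(\nu_wx)\qquad\text{for all }x\in J.
\]
The right-hand side is the composite of the module maps
\[
J\to\Lambda,\quad x\mapsto\textstyle\sum_g\lambda(g^{-1}x)g,
\qquad\text{and}\qquad
\Lambda\to\Z^w,\quad g\mapsto w(g).
\]
By Lemma~\ref{lem:coind}, $(|G|/d)e=0$, so that $d=1$. An element of $J^w$ sent to $1$ by $\rho$ defines~$\sigma$.

The map $\rho_*$ is injective on $H^{n+1}(G;J)\cong\Z/|G|$, because its image contains an element of order $|G|$. It sends both $\sigma_*e$ and $k_X$ to $e$, so that they are equal.
\end{proof}

By Proposition~\ref{prop:maps}(c), there is a $G$-map $f:X\to X$ inducing $\sigma\rho$. By Proposition~\ref{prop:maps}(d) and Lemma~\ref{lem:model}, there is an identity $f\circ f=f$ of $G$-maps. We define the $G$-type
\[
Y_e=\colim\bigl(X\xrightarrow{f}X\xrightarrow{f}X\xrightarrow{f}\cdots\bigr).
\]

\begin{proposition}
\label{prop:exist}
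The $G$-type $Y_e$ is an action on $S^n$, it has an orientation with Euler class $e$, and it is a retract of~$X$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:wh}, there are maps $r:X_\star\to S^n$ and $s:S^n\to X_\star$ inducing $\rho$ and $\sigma$, with $sr=f_\star$ and $rs=\id$. The colimit of
\[
X_\star\xrightarrow{r}S^n\xrightarrow{s}X_\star\xrightarrow{r}S^n\xrightarrow{s}\cdots
\]
can be computed from its even terms or from its odd terms. This gives an equivalence $(Y_e)_\star\simeq S^n$, under which the inclusion $\iota:X\to Y_e$ of the first term becomes~$r$. Thus $H_n\iota$ is a surjective module map with the same kernel as~$\rho$. We orient $Y_e$ so that $H_n\iota=\rho$, and obtain $e(Y_e)=\rho_*k_X=e$.

The identity $f\circ f=f$ defines a cocone whose components are all $f$, and thus a $G$-map $j:Y_e\to X$ with $j\iota=f$. From $H_nj\circ\rho=\sigma\rho$ we get $H_nj=\sigma$. Hence $\iota j$ induces the identity on $H_n$, and is an equivalence.
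\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:main}
Let $G$ be a finite group, $w:G\to\{\pm1\}$ a character and $n\geq2$. For an oriented action $Y$ on $S^n$ with character $w$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is free,
\item $e(Y)$ has order $|G|$,
\item $Y\hq G$ is a retract of a finite complex of dimension~$n$.
\end{enumerate}
Moreover, the Euler class is a bijection from the set of equivalence classes of such free oriented actions to the set of elements of order $|G|$ in $H^{n+1}(G;\Z^w)$.
\end{theorem}
\begin{proof}
Suppose (i), and let $X$ be an $n$-model. By Lemma~\ref{lem:serre}, Proposition~\ref{prop:maps}(b) applies to both $X$ and $Y$. Each of $k_X$ and $e(Y)$ is thus the image of the other under a homomorphism, and (ii) follows from Lemma~\ref{lem:model}.

Suppose (ii), and write $e=e(Y)$. By Proposition~\ref{prop:exist}, $\dim Y_e\hq G\leq n$. By Proposition~\ref{prop:maps}(c), the identity of $\Z^w$ is induced by a $G$-map $Y_e\to Y$, which is an equivalence of oriented actions by Corollary~\ref{cor:wh}. This proves (iii), as well as the injectivity of the Euler class.

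Clearly (iii) implies (i), and surjectivity is Proposition~\ref{prop:exist}.
\end{proof}

\begin{corollary}
\label{cor:count}
If $|G|>2$ and $G$ has a free action on $S^n$, then it has exactly $\varphi(|G|)/2$ of them up to equivalence, where $\varphi$ is Euler's function.
\end{corollary}
\begin{proof}
Let $Y$ be a free oriented action with character $w$. By Lemma~\ref{lem:serre} and Proposition~\ref{prop:maps}(b), $e(Y)$ generates $H^{n+1}(G;\Z^w)$. For the same reason, $H^{n+1}(G;\Z^{w'})=0$ for $w'\neq w$, since every module map $\Z^w\to\Z^{w'}$ is zero. There are thus $\varphi(|G|)$ free oriented actions, and reversing the orientation changes the sign of the Euler class.
\end{proof}

Whether a free action exists is decided by a finite computation in the bar complex. For instance, the binary icosahedral group has $H^4(G;\Z)\cong\Z/120$, and thus has 16 free actions on $S^3$. In the model of spaces, one of them has the Poincar\'e sphere as its quotient. The symmetric group $\mathfrak S_3$ has $H^4(G;\Z)\cong\Z/6$, and thus has exactly one free action on $S^3$, although it has no free linear action on any sphere.

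\section{Finite quotients}
\label{sec:finite}

\subsection{The finiteness criterion}
We will use the following fact: \emph{a short exact sequence of lattices whose first term is stably free splits}. Indeed, its $\Z$-dual is exact and ends with a projective module.

\begin{theorem}
\label{thm:finite}
Let $Y$ be a free oriented action on $S^n$, with $n\geq3$, and let $(X,\rho)$ be any presentation of $e(Y)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $Y\hq G$ is a finite complex,
\item $P=\ker\rho$ is stably free,
\item $Y\hq G$ is a finite complex of dimension~$n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose (i). Realize $\rho$ by a cellular $G$-map $X\to Y$. The mapping cone $D$ of the induced chain map is a bounded complex of free modules, whose only homology is $P$, in degree $n+1$. Splitting $D$ from the bottom shows that the cycles of degree $n+1$ are stably free. Splitting it from the top, by the above fact, shows the same for the boundaries. By this fact again, the cycles are the direct sum of the boundaries and~$P$. This proves (ii).

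Suppose (ii). After adding trivial cells on which $\rho$ vanishes, we may assume that $P$ is free. By~\eqref{eq:J}, the module $M=C_n/P$ fits in an exact sequence
\begin{equation}
\label{eq:M}
0\to\Z^w\to M\to J_{n-1}\to0 .
\end{equation}
It is thus a lattice, and $M\oplus P\cong C_n$ is free. Adding trivial $(n-1)$-cells to $X^{n-1}$, we obtain an $(n-1)$-model with top homology $J_{n-1}\oplus P$. Since $n-1\geq2$, the Hurewicz theorem allows us to attach $n$-cells to it so as to realize the surjection $M\oplus P\to J_{n-1}\oplus P$. The result $Z$ is an $n$-model with $H_nZ=\Z^w$. By Corollary~\ref{cor:wh}, it is an oriented action on $S^n$.

Since $Z$ is $(n-1)$-connected, the inclusion $X^{n-1}\to Z$ extends to a $G$-map $v:X\to Z$. After projecting away $P$, it induces a morphism from~\eqref{eq:J}, with $m=n$, to~\eqref{eq:M}, which is $H_nv$ on the left and the identity on the right. The quotient map $C_n\to M$ induces another such morphism, with $\rho$ on the left. The connecting map $H^n(G;J_{n-1})\to H^{n+1}(G;J)$ is surjective, so that its naturality gives $(H_nv)_*=\rho_*$ on $H^{n+1}(G;J)$. Hence $e(Z)=e(Y)$, and $Z\simeq Y$ by Theorem~\ref{thm:main}. This proves (iii), which clearly implies~(i).
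\end{proof}

\begin{corollary}
For $n\geq3$, there is a fiber sequence $S^n\to A\to\B G$ with $A$ a finite complex if and only if there is, for some $w$, an exact sequence
\[
0\to\Z^w\to F_n\to\cdots\to F_0\to\Z\to0
\]
in which the $F_i$ are free modules.
\end{corollary}
\begin{proof}
Given $A$, take the cellular chains provided by Theorem~\ref{thm:finite}(iii). Conversely, take an $n$-model $X$. By Schanuel's lemma, after adding trivial cells we have $J\cong\Z^w\oplus F$ with $F$ free. The projection $\rho$ induces an isomorphism on $H^{n+1}$, so that it presents a class of order $|G|$, and its kernel is free.
\end{proof}

\noindent
Such a sequence consists of finitely many integer matrices, and its exactness is decidable. A triangulation provides one for the fundamental group of any given spherical space form of dimension~$n$.

\subsection{The hypercubical manifolds}
The type $\HM$ is a finite complex with $2$, $4$, $3$ and $1$ cells in dimensions $0$ to~$3$. By the main theorem of~\cite{mo}, it is the quotient of an action $Y_Q$ of $Q$ on $S^3$. The type $\HM^m$ is the quotient of the fiberwise join $Y_Q^{*m}$.

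\begin{lemma}
\label{lem:join}
The type $\HM^m$ is a finite complex with $2$, $4$, $3$ and $1$ cells in dimensions $4i$ to $4i+3$, for each $0\leq i<m$.
\end{lemma}
\begin{proof}
Let $Y$ be an action on $S^n$ and $X$ a $G$-complex. By induction on $m$, it suffices to show that $Y*X^j$ is obtained from $Y*X^{j-1}$ by attaching one $(n+j+1)$-cell for each $j$-cell of~$X$. Write $E=I_j\times\G$. The functor $Y*-$ preserves pushouts, and $Y*(E\times Z)$ is, naturally in $Z$, the pushout of
\[
Y\longleftarrow E\times Y\longrightarrow E\times(Y*Z).
\]
Hence $Y*X^{j-1}\to Y*X^j$ is a pushout of $E\times(Y*S^{j-1})\to E\times(Y*1)\simeq E$. Transport along the paths in $\G$ identifies this map with the projection $E\times S^{n+j}\to E$.
\end{proof}

The next fact is classical~\cite{martinet}; we include a constructive proof.

\begin{lemma}
\label{lem:swan}
The kernel $I$ of the augmentation $\Z Q\to\Z/3$ is not stably free.
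\end{lemma}
\begin{proof}
For an invertible matrix $U$ over the local ring $\Z_{(2)}Q$, let $D(U)$ be the product of its determinants under the four characters $Q\to\{\pm1\}$. Let $N(U)$ be its determinant under the irreducible two-dimensional complex representation. We claim that
\[
N(U)>0\qquad\text{and}\qquad D(U)\equiv2N(U)-1\pmod 8.
\]
Both sides of the congruence are multiplicative modulo $8$, since $N(U)$ is odd. By Gaussian elimination, it thus suffices to treat a $1\times1$ matrix. Let $a,b,c,d$ be the coefficients of its image in the group ring of $Q/\{\pm1\}$, and $s=a^2+b^2+c^2+d^2$, which is odd. Then $N$ is a sum of four squares, $N\equiv s\pmod4$, and
\[
D=2(a^4+b^4+c^4+d^4)-s^2+8abcd\equiv2s-1\pmod8 .
\]
This proves the claim.

If $I$ were stably free, some square matrix $U$ over $\Z Q$ would have the trivial module $\Z/3$ as its cokernel. Its determinant would be $\pm3$ under the trivial character and $\pm1$ under the others. In particular, $U$ would be invertible over $\Z_{(2)}Q$. It would also be invertible over the integral quaternions $\Z[i,j,k]$, whose tensor product with this cokernel vanishes. Thus $D(U)=\pm3$ and $N(U)=1$, contradicting the claim.
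\end{proof}

\begin{theorem}
\label{thm:Q}
For $m\geq1$, the group $Q$ has exactly two free actions on $S^{4m-1}$. One has quotient $\HM^m$, and the quotient of the other is not a finite complex. Hence, in any fiber sequence $S^{4m-1}\to A\to\B Q$ where $A$ is a finite complex, $A$ is merely equivalent to $\HM^m$ over $\B Q$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:join}, $Y_Q^{*m}$ is a $(4m-1)$-model. Its character is trivial: a nontrivial element of $Q$ has trace $0$ on the cellular chains, so that its Lefschetz number $1-w(g)$ is~$0$. Let $e$ be its Euler class. By Corollary~\ref{cor:count}, there are two free actions, with Euler classes $\pm e$ and $\pm3e$. Adding a trivial cell to $Y_Q^{*m}$, we present $3e$ by the map $\Z\oplus\Z Q\to\Z$ which is $3$ on the first summand and the augmentation on the second. Its kernel is isomorphic to $I$, and we conclude by Lemma~\ref{lem:swan} and Theorem~\ref{thm:finite}.
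\end{proof}

\section{Actions which are not free}
\label{sec:nonfree}
We now reason classically about $\infty$-toposes, in which type theory is interpreted~\cite{shulman}. Let $V$ be an orthogonal representation of $G$ of dimension $n+1\geq4$, and let $Y$ be its unit sphere. Fix a CW-structure on $\B G$ with finite skeleta $B^k$.

\subsection{Phantom forms}
A $G$-type in an $\infty$-topos $\mathcal E$ is a functor $\B G\to\mathcal E$, and $Y$ defines a constant one. Two $G$-types are \emph{merely equivalent} when the object of equivalences between them covers the terminal object.

\begin{definition}
A \emph{phantom form} of $Y$ in $\mathcal E$ is a $G$-type whose restriction to each $B^k$ is merely equivalent to that of~$Y$. The action $Y$ is \emph{rigid} when every phantom form of $Y$, in every $\infty$-topos, is merely equivalent to~$Y$.
\end{definition}

Since $B^{k+1}\to\B G$ is $k$-connected, a phantom form $Y'$ merely satisfies $\|Y'\|_k\simeq\|Y\|_k$ as $G$-types, for every~$k$. In particular, it has the same Euler class as $Y$, for a suitable orientation. By Theorem~\ref{thm:main}, free actions are therefore rigid.

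For the converse, let $A$ be the space of self-equivalences of $Y$, pointed at the identity, on which $G$ acts by conjugation. For a space $B$ over $\B G$, we write $\Gamma(B;A)$ for the space of sections of the associated bundle. We set $Z_k=\Gamma(B^k;A)$, so that $A^{hG}=\lim_kZ_k$.

\begin{proposition}
\label{prop:pro}
If $Y$ is rigid, the map $\pi:A^{hG}\to Z_\bullet$ is an equivalence of pro-spaces.
\end{proposition}
\begin{proof}
The endofunctor $T=\colim_k\Map(Z_k,-)$ of spaces is accessible and left exact. Its Artin gluing $\mathcal E$, whose objects are the triples $(X_0,X_1,X_1\to TX_0)$, is thus an $\infty$-topos~\cite[Section~A.8]{ha}. Colimits and finite limits in $\mathcal E$ are computed componentwise. The constant object on a space $X$ is $(X,X,X\to TX)$, with the inclusion of constant maps.

Since $Y$ is a finite complex, $T\Map(Y,Y)\simeq\Map(Y,TY)$. A point $\gamma\in(TA)^{hG}$ therefore defines a $G$-type $Y_\gamma=(Y,Y,\gamma)$ in $\mathcal E$. For $B$ over $\B G$, consider the comparison map
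\[
c_B:T\Gamma(B;A)\to\Gamma(B;TA).
\]
We claim that $Y_\gamma$ is merely equivalent to $Y$ over $B$ if and only if $\gamma|_B$ lies in the image of $\pi_0(c_B)$. Indeed, an equivalence $Y\to Y_\gamma$ over $B$, parametrized by an object $(W_0,W_1,\omega)$, consists of two maps $F_i:W_i\to\Gamma(B;A)$ and a homotopy
\[
\gamma|_B\circ F_1(x)\simeq c_B(TF_0(\omega x))\qquad(x\in W_1).
\]
If the object covers the terminal one, then $W_1$ has a point $x$, and composing with $F_1(x)^{-1}$ shows that $\gamma|_B$ is in the image. Conversely, if $\gamma|_B\simeq c_B(\omega)$, we take the object $(\Gamma(B;A),1,\omega)$, the identity map for $F_0$, and the identity section for~$F_1$.

When $B$ is a finite complex, $c_B$ is an equivalence. Every $Y_\gamma$ is thus a phantom form of $Y$, and rigidity implies that $\pi_0(c_{\B G})$ is surjective. Now, in the $\infty$-category of pro-spaces,
\[
T(A^{hG})=\Map(Z_\bullet,A^{hG})
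\qquad\text{and}\qquad
(TA)^{hG}\simeq\lim_jTZ_j=\Map(Z_\bullet,Z_\bullet),
\]
and $c_{\B G}$ is composition with~$\pi$. Hence $\pi$ has a section $s$. From $\pi s\pi\simeq\pi$ and the universal property of the limit, we also get $s\pi\simeq\id$.
\end{proof}

\subsection{Periodic homotopy}
We test the conclusion of Proposition~\ref{prop:pro} with $v_1$-periodic homotopy, a use of periodicity which is familiar from shape theory~\cite{taylor}. Fix a prime $p$. We write $L$ for localization with respect to mod $p$ complex K-theory $KU/p$, and $\Sph$ for the sphere spectrum. We need the following known results.

\begin{enumerate}[(P1)]
\item The Bousfield--Kuhn functor $\Phi$, from pointed spaces to $L$-local spectra, preserves finite limits and satisfies $\Phi\Omega^\infty\simeq L$. It inverts maps which induce isomorphisms on mod $p$ homotopy groups in large degrees~\cite{kuhn,bousfield}.

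\item Naturally in a pointed space $X\simeq S^n$, the spectrum $\Phi X$ is the top of a finite tower with layers $LD_rX$, for $1\leq r\leq2p$, where
\[
D_rX=(\mathcal P_r^\vee\wedge X^{\wedge r})_{h\mathfrak S_r}.
\]
The map to the first layer is the stabilization $\Phi X\to L\Sigma^\infty X$~\cite{am}. Here $\mathcal P_r$ is the nerve of the poset of partitions of $\{1,\dots,r\}$, modulo the chains which do not contain both extreme partitions, and $\mathcal P_r^\vee$ is its Spanier--Whitehead dual.

\item For $n\geq3$, the homotopy groups of $\Phi S^n$ are torsion, and the stabilization $\Phi S^n\to L\Sigma^\infty S^n$ is surjective in $KU/p$-homology. For odd $n$, this is part of the computation of $\Phi S^n$ by Mahowald and Thompson~\cite{mahowald,thompson}. The even case follows from the EHP sequence.

\item For an $L$-local spectrum $M$ with an action of a finite group $H$, the norm $L(M_{hH})\to M^{hH}$ is an equivalence~\cite{tate}. Consequently, $KU/p\wedge M^{hH}\simeq(KU/p\wedge M)^{hH}$.

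\item For a finite genuine $H$-spectrum $M$, with geometric fixed points $M^{\phi C}$,
\[
\pi_*\bigl((LM)^{hH}\bigr)\otimes\Q\ \cong\ \bigoplus_{(C)}H_*(M^{\phi C};\Q_p)^{N_HC}\otimes_{\Q_p}\Q_p\{1,\zeta\}.
\]
The sum ranges over the conjugacy classes of cyclic $p$-subgroups $C$ of $H$, and $\zeta\in\pi_{-1}L\Sph$. A finite $H$-set acts on the summand of $C$ by its number of $C$-fixed points. This is the rational splitting of equivariant homology theories~\cite[Appendix~A]{gm}. The coefficients are the invariants and coinvariants of the Adams operations~\cite{bousfield} on the K-theory of classifying spaces~\cite{atiyah}.

\item Let $P$ be a finite $p$-group. For a finite complex $X$, the map $X\to\Map(\B P,X)$ is an equivalence~\cite{miller}. For a finite $P$-CW-complex $X$, we have $(X^\wedge_p)^{hP}\simeq(X^P)^\wedge_p$~\cite{carlsson}.
\end{enumerate}

\begin{lemma}
\label{lem:test}
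If $Y$ is rigid then, for every $p$, the comparison map
\[
c:\Phi(A^{hG})\to(\Phi A)^{hG}
\]
is an equivalence, and the homotopy groups of $(\Phi A)^{hG}$ are torsion.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:pro}, $\Phi(A^{hG})\to\Phi Z_\bullet$ is an equivalence of pro-spectra. Thus $\Phi(A^{hG})$ is the limit of the spectra $\Phi Z_k\simeq\Gamma(B^k;\Phi A)$, and is a retract of one of them. Each $\Phi Z_k$ is built from finitely many shifts of $\Phi S^n$, and we apply~(P3).
\end{proof}

Stereographic projection identifies the pointed space $(Y,y)$ with the one-point compactification $S^{V_y}$ of the tangent space $V_y=y^\perp$. The space $\Map(Y,Y)$, pointed at the identity, is the finite limit of the pointed spaces $(Y,y)$ over $y\in Y$. Using Atiyah duality, we obtain a $G$-equivariant map
\begin{equation}
\label{eq:delta}
\delta:\ \Phi A\simeq\lim_{y\in Y}\Phi S^{V_y}\longrightarrow\lim_{y\in Y}L\Sigma^\infty S^{V_y}\simeq L\Sigma^\infty Y_+\longrightarrow L\Sph,
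\end{equation}
where $G$ acts trivially on the target. On sections supported in a small disc, $\delta$ is the $n$-fold desuspension of the stabilization of $S^n$. By (P3), it is therefore surjective in $KU/p$-homology.

\subsection{Fixed points}
Let $N$ be the kernel of the action of $G$ on~$Y$. We treat three cases, according to the size of the fixed spheres.

\begin{lemma}
\label{lem:one}
If an element of prime order $p$ in $G/N$ fixes a sphere $F\subset Y$ of dimension $m\geq1$, then $Y$ is not rigid.
\end{lemma}
\begin{proof}
We take $F$ to be the whole fixed set, so that $1\leq m<n$. Lift the element to $g\in G$ of $p$-power order. Let $H=\langle g\rangle$ and $H'=\langle g^p\rangle\subseteq N$. In the rational Burnside ring of $H$, the idempotent $\epsilon=1-[H/H']/p$ has fixed-point count $1$ at $H$ and $0$ at proper subgroups. For an $L$-local spectrum $M$ with an action of $H$, set
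\[
h_*(M)=\epsilon\cdot(\pi_*(M^{hH})\otimes\Q).
\]
This is a homological functor which vanishes on objects coinduced from~$H'$.

We claim that $h_i(LD_rS^{V_y})=0$ for $y\in F$, $r\leq2p$ and $i<m-1$. Apply (P4) and (P5) to the group $H\times\mathfrak S_r$. The summands retained by $\epsilon$ are those of the cyclic $p$-groups generated by a pair $(g',\sigma)$, where $g'$ generates~$H$. It thus suffices to show that the homology of
\[
(\mathcal P_r^\sigma)^\vee\wedge\bigl((S^{V_y})^{\wedge r}\bigr)^{(g',\sigma)}
\]
lies in degrees at least~$m$. As $r\leq2p$, either $\sigma^p=1$, or $p=2$ and $\sigma$ is a 4-cycle in $\mathfrak S_4$. A 4-cycle preserves exactly one partition besides the extreme ones, so that $\mathcal P_4^\sigma$ is contractible.

Suppose then that $\sigma$ has $a$ fixed points and $b$ cycles of length~$p$. The second smash factor is a sphere of dimension $am+bn$. An invariant partition is a quotient of the $\Z/p$-set $\{1,\dots,r\}$. The number of fixed points plus twice the number of free orbits decreases strictly under proper quotients. Hence $\dim\mathcal P_r^\sigma\leq a+2b-1$, and the homology lies in degrees at least
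\[
am+bn-(a+2b-1)=1+a(m-1)+b(n-2)\geq1+(a+b)(m-1)\geq m .
\]
This proves the claim.

The sphere $Y$ is obtained from $F$ by attaching cells induced from $H'$, and $F$ has dimension~$m$. Therefore
\[
h_i\Bigl(\lim_{y\in Y}LD_rS^{V_y}\Bigr)\cong h_i\Bigl(\lim_{y\in F}LD_rS^{V_y}\Bigr)=0\qquad\text{for }i<-1.
\]
By (P2), $h_{-2}$ vanishes on the fiber of the first arrow in~\eqref{eq:delta}, so that this arrow is surjective on $h_{-1}$. The second arrow has an $H$-equivariant section, since $F$ is not empty. There is thus an element $u\in\pi_{-1}((\Phi A)^{hH})\otimes\Q$ with $\delta u=\epsilon\zeta$.

The transfer of $u$ to $G$ is sent by $\delta$ to $([G/H]-[G/H']/p)\,\zeta$. This is nonzero by (P5), because the coefficient has fixed-point count $|N_GH/H|$ at~$H$. Hence $\pi_{-1}((\Phi A)^{hG})$ is not torsion, and Lemma~\ref{lem:test} applies.
\end{proof}

In the remaining two lemmas, we suppose that Lemma~\ref{lem:one} does not apply. Every nontrivial element of $G/N$ then fixes at most a line in~$V$.

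\begin{lemma}
\label{lem:two}
Under this assumption, if $N\neq1$ then $Y$ is not rigid.
\end{lemma}
\begin{proof}
Let $p$ divide $|N|$, let $P$ be a Sylow $p$-subgroup of $G$, and set $P_0=P\cap N\neq1$ and $\bar P=P/P_0$. In a real representation of $(\Z/p)^2$ of dimension at least $4$, some nontrivial element fixes a plane, as one sees by decomposing it into irreducibles. Thus $\bar P$ does not contain $(\Z/p)^2$. It is therefore cyclic or generalized quaternion, and $H_2(\bar P;\Z)=0$~\cite[Section~VI.9]{brown}. By the five-term exact sequence, the nontrivial group $P_0/[P,P_0]$ embeds in the abelianization of~$P$. Hence some character $\chi:P\to\mathbb C^\times$ is nontrivial on~$P_0$.

By (P6), $A^{hP}\simeq A^{h\bar P}$. The composite
\[
\Phi(A^{hG})\xrightarrow{c}(\Phi A)^{hG}\xrightarrow{\delta}(L\Sph)^{hG}\longrightarrow(L\Sph)^{hP}
\]
thus factors through $(L\Sph)^{h\bar P}$. By (P4) and~\cite{atiyah}, the $KU/p$-homology of $(L\Sph)^{hP}$ in degree $0$ is the mod $p$ representation ring $R(P)/p$. The image of the composite lies in $R(\bar P)/p$.

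Now choose $z\in(KU/p)_0\Phi A$ with $\delta z=1$. Its transfer to $(\Phi A)^{hG}$ is sent to the restriction to $P$ of the regular representation of~$G$. This contains $\chi$ with multiplicity $[G:P]$, which is prime to $p$, and so does not lie in $R(\bar P)/p$. Hence $c$ is not an equivalence.
\end{proof}

\begin{lemma}
\label{lem:three}
Under the same assumption, if $N=1$ and $Y$ has a point $y$ with stabilizer $H\neq1$, then $Y$ is not rigid.
\end{lemma}
\begin{proof}
Suppose that $Y$ is rigid. The set $Y_0$ of points with nontrivial stabilizer is finite, and $Y$ is obtained from it by attaching finitely many free cells. The fiber of $\Map(Y,Y)\to\Map(Y_0,Y)$ is thus built, by finitely many fiber sequences, from pointed spaces coinduced from the trivial group. For those, the comparison map is an equivalence. By Lemma~\ref{lem:test}, it is then an equivalence for $\Map(Y_0,Y)$. Taking the factor indexed by the orbit of $y$, we find that
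\[
c_y:\Phi\bigl((S^{V_y})^{hH}\bigr)\to(\Phi S^{V_y})^{hH}
\]
is an equivalence, for every $p$.

Let $p$ divide $|H|$, and let $P$ be a Sylow $p$-subgroup of~$H$. Restriction from the target of $c_y$ to $(\Phi S^{V_y})^{hP}$ is split injective. Since $\Phi$ inverts the $p$-completion of a sphere, (P6) shows that its composite with $c_y$ factors through $\Phi((S^{V_y})^P)=\Phi S^0=0$. Hence
\begin{equation}
\label{eq:zero}
(\Phi S^{V_y})^{hH}=0\qquad\text{for every }p\text{ dividing }|H|.
\end{equation}

Suppose that an odd prime $p$ divides $|H|$. No nontrivial element of $H$ has the eigenvalue $1$ on $V_y$. Thus $n$ is even and $H$ preserves the orientation of $V_y$. By the Thom isomorphism, $S^{V_y}\to(S^{V_y})_{hH}$, where the orbits are pointed, is injective in reduced $KU/p$-homology. By (P3), $(\Phi S^{V_y})_{hH}$ then has nonzero $KU/p$-homology. By (P4), this contradicts~\eqref{eq:zero}.

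Otherwise $H$ is a 2-group, and we take $p=2$. Since $\Phi S^n\neq0$, it suffices by induction along a central series to show the following: if $C=\langle g\rangle$ has order $2$ and acts on an $L$-local spectrum $M$ with $M^{hC}=0$, then $M=0$. Let $M'=KU/2\wedge M$, so that $M'^{hC}=0$ by (P4). Let $W$ be the complex sign representation. The Thom isomorphism gives $\Map(S^W,M')^{hC}=0$, and hence $\Map(S(W)_+,M')^{hC}=0$. As $S(W)/C$ is a circle, this last spectrum is the fiber of $g-1:M'\to M'$. But $g-1$ is nilpotent on $\pi_*M'$, because $(g-1)^2=-2(g-1)$. Thus $M'=0$, and $M=0$.
\end{proof}

These three lemmas cover all linear actions which are not free, and we have proved the following.

\begin{theorem}
\label{thm:rigid}
A linear action of a finite group on $S^n$, with $n\geq3$, is rigid if and only if it is free.
\end{theorem}

\noindent
Every non-free linear action $Y$ on such a sphere thus has, in some $\infty$-topos, a form with the same Euler class and the same truncations for which the statement that it is merely equivalent to $Y$ does not hold. The uniqueness in Theorem~\ref{thm:main} therefore extends to none of these actions.

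\section{Conclusion}
\label{sec:conclusion}
The free actions of finite groups on spheres have the same classification in homotopy type theory as in topology, and the hypercubical manifolds are singled out among their quotients by finiteness. Among linear actions on spheres of dimension at least~$3$, the free ones are exactly those which are determined by their restrictions to skeleta in all $\infty$-toposes.

Some questions remain. Our existence statement is truncated: the choices made in Section~\ref{sec:free} are finite in number, but we do not provide a function sending each class to a specified action. The proofs have not been formalized in a proof assistant. Finally, Theorem~\ref{thm:rigid} is proved only for linear actions with $n\geq3$. We expect the same dichotomy for all coherent actions on spheres of dimension at least~$2$, but have not established it.

\end{document}
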